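# Geometric Simultaneous Embedding of a Tree and a Path: Sharp Thresholds for Degree and Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini, Geyer, Kaufmann, and Neuwirth constructed a tree and a path with no geometric simultaneous embedding. Their tree has depth 4 and very large degrees. They also showed that depth 2 is always embeddable, and they asked about depth 3. We determine the exact threshold for both parameters. First, we prove that there is a counterexample whose tree has maximum degree 3, the smallest possible value. Second, we prove that a tree of depth 3 and a path always admit a geometric simultaneous embedding, which can be computed in polynomial time. Hence the smallest depth of a counterexample is exactly 4.

## 1 Introduction

Drawing several graphs on one set of vertices is a classical topic in graph drawing, motivated by the comparison of different relations among the same objects. In its strictest form, a *geometric simultaneous embedding* of $G_1=(V,E_1)$ and $G_2=(V,E_2)$ places $V$ in the plane so that each of the two straight-line drawings is planar.

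Brass et al. [5] introduced the problem. They showed that two paths, and even two caterpillars, can always be embedded, while a planar graph and a path sometimes cannot. Geyer et al. [12] found a counterexample consisting of two trees, whereas Cabello et al. [6] proved that a tree and a matching are always embeddable. See [4] for a survey.

The case of a tree and a path was decided by Angelini et al. [1], who proved two statements:

- Some tree of depth 4 and some path admit no geometric simultaneous embedding.
- A tree of depth 2 and a path always admit one.

They left depth 3 open. Their counterexample relies on vertices of huge degree, and it is still the result quoted in recent work [15].

In this paper we strengthen the first statement to trees of **maximum degree 3** (Theorem 1) and the second to trees of **depth 3** (Theorem 2). Both results are optimal, by [5] and [1] respectively. The two proofs do not depend on [1].

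Our counterexample follows the general plan of [1]: the path is used to force part of the tree into levels on which it cannot be drawn, in the spirit of level nonplanar trees [11]. Ramsey arguments for such problems appear in [1, 9]. They use large degrees, which we replace by random permutations and a counting argument. Counting was used for the geometric thickness of bounded-degree graphs in [3]. Our algorithm uses the monotone paths of [5] and the wedges of [1]. Its new ingredient is a family of disjoint rays on which every child of the root can be placed before all its descendants, wherever it occurs on the path.

Sect. 2 collects the tools, and Sect. 3 defines the counterexample. Sect. 4 states the lemmata and derives Theorem 1 from them, and Sect. 5 proves the lemmata. Sect. 6, which can be read on its own, contains the algorithm. Sect. 7 concludes.

## 2 Preliminaries

The *depth* of a rooted tree is the largest distance of a vertex from the root. Points are in *general position* if no three are collinear and no two have the same $x$-coordinate. Two edges are *independent* if they have no common endpoint. Disjointness of segments survives small perturbations, which gives the first of two elementary facts.

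**Property 1.** *If independent edges are disjoint in each of two straight-line drawings on the same points, then a small perturbation gives a simultaneous embedding in general position.*

**Property 2.** *If two non-collinear segments are disjoint and the line of the first meets the second, then the line of the second misses the first.*

The next fact is known from the theory of geometric permutations (see [2]).

**Lemma 1.** *Two directed lines cannot cross four pairwise disjoint segments in the orders $A,B,C,D$ and $C,D,A,B$.*

**Proof.** After a perturbation, the lines meet in a point lying on none of the segments. Use them as coordinate axes. The crossings are at $a<b<c<d$ on the first axis and at $c'<d'<a'<b'$ on the second. Two disjoint segments traversing the same quadrant have the same order, by absolute value, on both axes.

Reversing both axes and renaming the segments preserves the hypothesis, so assume $c>0$. If $d'<0$, then $C,D$ violate the rule. If $d'>0$, then $B,D$ violate it when $b>0$, and $A,B$ violate it when $b<0$. ∎

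Given $r$ noncrossing segments whose endpoints are in general position, extend a vertical *wall* up and down from each endpoint until it hits a segment. This *vertical decomposition* has at most $3r+1$ open convex *cells*, each adjacent through walls to at most four others [8]. Distances between cells refer to this adjacency. The following is a standard application of random sampling [7, 14].

**Lemma 2.** *For every $\varepsilon>0$ there is an $r$ with the following property. In any planar drawing in general position of a sufficiently large $N$-vertex tree of maximum degree 3, one can select at most $r$ edges so that each cell of their vertical decomposition contains at most $\varepsilon N$ vertices, and the edges of the tree cross walls at most $20N$ times in total.*

**Proof.** Select each edge independently with probability $s/N$. A vertex emits walls with probability at most $3s/N$, and each of its two walls then crosses at most $N/s$ edges in expectation. So the expected number of crossings is at most $6N$. With probability at least $0.6$, there are at most $20N$ crossings and at most $r=10s$ selected edges.

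Assign a distinct incident edge to every vertex but one. If $s$ is large in terms of $\varepsilon$, the $\varepsilon$-net theorem [14] shows that, with probability at least $0.9$, every open trapezoid with more than $\varepsilon N$ vertices contains an endpoint of a selected edge. No cell contains such an endpoint. ∎

We also use the product Ramsey theorem [13]: given $d$, $t$ and a number of colors, for large $t'$ every coloring of $[t']^d$ is constant on a product of $d$ sets of size $t$.

## 3 The Counterexample

### 3.1 Tree $\mathcal T$

A *spider* consists of a center and three *legs*. Each leg is a path on 61 vertices, joined to the center at one end. The free end of the first leg is the *head*.

The *cluster* $H$ is a tree built from 16 spiders: a *master* spider $Z^*$ and, for each leg of $Z^*$, a *group* of five spiders $Z_1,\dots,Z_5$. In each group we add the following.

**Probes:** For all $p\ne p'$ and each leg of $Z_{p'}$, we attach a new leaf to that leg and call it a *probe of $Z_p$*. Thus $Z_p$ has 12 probes, whose parents lie in the other four spiders of the group.

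**Pins:** The *pins of $Z_p$* are its head and 11 new vertices. Each of the 60 pins of the group is attached to the leg of $Z^*$ corresponding to the group.

The parents of the probes and pins are chosen distinct, and none of them is a head.

The tree $\mathcal T$ consists of $n$ copies of $H$, whose master heads are joined into a path in an order $\pi_0$. It has maximum degree 3.

### 3.2 Path $\mathcal P$

We partition the vertices of $H$ into 16 paths, called *strands*, one for each spider. A strand starts with the vertices of its spider, in breadth-first order from the head. Unless the spider is $Z^*$, the strand continues with the 12 probes of the spider, alternating with its 11 remaining pins.

Number the strands $1,\dots,16$. For $p=1,\dots,16$ in turn, $\mathcal P$ traverses the $n$ copies of strand $p$ in an order $\pi_p$. The number $n$ and the orders $\pi_0,\dots,\pi_{16}$ will come from Lemma 3.

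We call the edges of $H$ *red* and the edges of the strands *blue*. An edge may have both colors.

## 4 Overview

We first extract a highly regular family of clusters from a supposed embedding. We then show that this family contains the configuration forbidden by Lemma 1.

**Arrays:** Let copies $H(j)$ of $H$ be indexed by vectors $j=(j_0,\dots,j_{16})$, and let $v(j)$ be the position of $v$ in $H(j)$.

- The *red objects with label $k$* are the red edges of the copies with $j_0=k$, and the sets $\operatorname{conv}\{v(j):j_0=k\}$ for $v\in H$.
- The *blue objects with label $(p,i)$* are the edges of strand $p$ in the copies with $j_p=i$, and the sets $\operatorname{conv}\{v(j):j_p=i\}$ for $v$ in strand $p$.

The family is an *array* if objects with the same color and different labels are disjoint.

**Lemma 3.** *For every $t$ there are $n,\pi_0,\dots,\pi_{16}$ such that every simultaneous embedding of $\mathcal T$ and $\mathcal P$ in general position contains an array indexed by $[t]^{17}$.*

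Assume from now on, for a contradiction, that all these instances are embeddable. The product Ramsey theorem and the compactness theorem then give an array over a real closed field, indexed by $(\mathbb Q\cup\{\pm\infty\})^{17}$, with planar copies and with all points in general position, that is *indiscernible*. This means that the truth of a first-order statement about $v_1(j^1),\dots,v_m(j^m)$ depends only on $v_1,\dots,v_m$ and, for each coordinate separately, on the order relations among the entries of $j^1,\dots,j^m$. This is the standard construction of mutually indiscernible sequences [16].

Each geometric step below concerns boundedly many segments, so it holds over this field by Tarski's transfer principle. The reader may think of the real plane.

An index vector is *ordinary* if all its entries lie in $(-9,9)$. Unspecified entries of ordinary vectors are $0$.

**Boards:** For $v$ in strand $p$, let $v[k,i]$ be the point $v(j)$ with $j_0=k$, $j_p=i$, and all other entries $-\infty$. For rational $k$ and $i$, define the segments

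$$\sigma_v(i)=v[-\infty,i]\,v[\infty,i],\qquad \tau_v(k)=v[k,-\infty]\,v[k,\infty],$$

called *bars* and *posts*. A bar lies in a blue object with label $(p,i)$, and a post lies in a red object with label $k$.

By Lemma 4(a) below, they form a grid. The *board* of $v$ is the quadrilateral bounded by $\sigma_v(\pm9)$ and $\tau_v(\pm9)$. A point of the board has *column* $k$ if it lies between $\tau_v(k_1)$ and $\tau_v(k_2)$ whenever $k_1<k<k_2$. *Rows* are defined in the same way from the bars.

**Lemma 4.** *Let $v$ belong to strand $p$.*

*(a) Every bar of $v$ crosses every post of $v$, in the order of their indices. Any two bars and two posts bound a convex quadrilateral.*

*(b) For every vertex $w$, either $w(j)$ is outside the board of $v$ for all ordinary $j$, or it lies in the board with column $j_0$ and row $j_p$ for all ordinary $j$. The latter holds for $w=v$.*

*(c) A point with column $k$ and row $i$ lies in the convex hull of the four ordinary points $v(j)$ with $(j_0,j_p)=(k\pm\theta,i\pm\theta)$, for every small rational $\theta>0$.*

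*(d) Boards of vertices in different strands are disjoint.*

In the second case of (b), we say that $w$ is *tied* to $v$. Suppose $x$ is tied to $v$ and $w$ is not. In an ordinary copy, a red edge $xw$ keeps its column and leaves the board *up* or *down*, through $\sigma_v(9)$ or $\sigma_v(-9)$. A blue edge $xw$ keeps its row and leaves *right* or *left*, through $\tau_v(9)$ or $\tau_v(-9)$. By indiscernibility, the direction does not depend on the copy.

**Lemma 5.** *Every vertex of a spider is tied to its head. Every spider has a **uniform** leg: all red edges from this leg to children outside the spider leave the board of the head in the same direction.*

**Tracks:** Let $w$ be a probe or a pin, in strand $p$. Let its parent $x$ lie in the spider with head $z$, in strand $p'\neq p$. Set $j_{p'}=-4$ if the edge $xw$ leaves the board of $z$ up, and $j_{p'}=4$ otherwise. Choose $j_p=\pm4$ by the same rule for the board of $w$.

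The *track* $\gamma$ of $w$ is the family of copies $\gamma(k)$ of $xw$ with these entries and with $j_0=k\in(-9,9)$. It is directed from $x$ to $w$.

A track *passes a bar* if every $\gamma(k)$ crosses the bar at a point of column $k$. It *passes a board* if it passes the bars $\sigma(\pm3)$ of the board, and hence all bars between them. Thus the track of $w$ passes the board of $z$ and then the board of $w$. By indiscernibility, the directions and the order in which $\gamma(k)$ crosses given disjoint bars do not depend on $k$.

**Lemma 6.** *Let $\gamma$ be a track, with either orientation.*

*(a) The sides of the lines of the segments $\gamma(k)$ can be named so that, on every bar passed by $\gamma$, larger columns lie on the **positive** side.*

*(b) If $\gamma$ passes a board and $k_1<k<k_2$, then any point of the board with column $k$ and row in $(-3,3)$ lies in $\operatorname{conv}(\gamma(k_1)\cup\gamma(k_2))$. It also lies **between** $\gamma(k_1)$ and $\gamma(k_2)$, that is, on the positive side of the first and the negative side of the second.*

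*(c) If $\gamma$ passes a bar $\sigma$ and later a disjoint bar $\sigma'$, then $\gamma(k_1),\sigma,\gamma(k_2),\sigma'$ bound a convex quadrilateral between $\gamma(k_1)$ and $\gamma(k_2)$, called a **channel**. Let a track $\gamma'$ pass $\sigma$ in the same direction as $\gamma$. For $k_1<k<k_2$, the segment $\gamma'(k)$ stays in the channel after $\sigma$ until it ends or crosses $\sigma'$. If the latter happens for one triple, then $\gamma'$ passes $\sigma'$ in the same direction as $\gamma$.*

From now on we consider only the group attached to a uniform leg of $Z^*$. We write $z_p$ for the head of its spider $Z_p$, and we number the strands so that $Z_p$ lies in strand $p$.

**Lemma 7.** *Some track $e$ passes the boards of all the pins of the group.*

**Lemma 8.** *Let $w$ be a probe of $Z_p$, and let $y$ be its predecessor in the strand. Then $y$ is tied to $z_p$. Moreover, if $w$ is not tied to $z_p$, the following hold.*

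*(a) The blue edge $yw$ leaves the boards of $z_p$ and $w$ both to the right or both to the left.*

*(b) If a track $\gamma$ passes the board of $z_p$, then no point of the board of $w$ with column $0$ and row $0$ lies between $\gamma(-1)$ and $\gamma(1)$.*

**Theorem 1.** *There exist a tree of maximum degree 3 and a path that admit no geometric simultaneous embedding.*

**Proof.** The track $e$ passes the disjoint boards of the five heads in some order. Call the direction of $e$ *forward*. Among the three middle spiders, two have uniform legs whose edges both leave forward or both leave backward. After reversing $e$ if necessary and renumbering, we may assume that:

- $e$ passes the boards of $z_1,z_2,z_3$ in this order;
- the edges from the chosen uniform legs of $Z_2$ and $Z_3$ leave forward.

For $i=1,2$, let $w_i$ be the probe of $Z_i$ attached to the uniform leg of $Z_{i+1}$. Let $g_i$ be its track, and let $f_i$ be the blue edge joining it to its predecessor.

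The probe $w_i$ is not tied to $z_i$. Indeed, in $H(0)$ its red edge crosses forward one of the bars $\sigma_{z_{i+1}}(\pm3)$, so $w_i(0)$ lies in front of the line of that bar. If $w_i$ were tied to $z_i$, then $w_i(0)$ would lie in the convex hull of the four crossings of $e(\pm1)$ with $\sigma_{z_i}(\pm1)$. All four lie behind that line.

The tracks $e$ and $g_1$ pass $\sigma_{z_2}(0)$ in the same direction. By Lemma 8(b), the crossing of $g_1(0)$ with $\sigma_{w_1}(0)$ is not between $e(-1)$ and $e(1)$. By Lemma 6(c), $g_1$ therefore passes the board of $z_3$ forward before it reaches the board of $w_1$.

Hence $g_1$ and $g_2$ pass $\sigma_{z_3}(0)$ in the same direction. Since $g_1$ passes the board of $z_2$, Lemma 8(b) shows that the crossing of $g_2(0)$ with $\sigma_{w_2}(0)$ is not between $g_1(-1)$ and $g_1(1)$. By Lemma 6(c) again, $g_2$ passes the boards of $z_3,w_1,w_2$ in this order. These boards are disjoint by Lemma 4(d).

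Take the copy of $f_i$ with $j_0=-1$ if $f_i$ leaves its two boards to the right, and with $j_0=1$ otherwise. By Lemma 8(a), it crosses $e(0)$ in the board of $z_i$ and $g_2(0)$ in the board of $w_i$. Let $\sigma,\sigma'$ be the bars $\sigma_{z_3}(\pm1)$ in forward order.

The segments $f_1,f_2,\sigma,\sigma'$ have different blue labels, so they are pairwise disjoint. They are crossed by $e(0)$ in the order $f_1,f_2,\sigma,\sigma'$ and by $g_2(0)$ in the order $\sigma,\sigma',f_1,f_2$. This contradicts Lemma 1. ∎

## 5 Detailed Proofs

**Proof of Lemma 3.** Let $h=|V(H)|$, $N=nh$, and $D=100h$. We will choose $\delta$ depending only on $h$, then $t'$, then $\varepsilon$, and finally $n$.

Given an embedding, apply Lemma 2 to $\mathcal T$ and to $\mathcal P$. Let $G_0=H$, with the master head as its first vertex, and let $G_p$ be strand $p$ for $p\ge1$. We view $G_0$ in the decomposition for $\mathcal T$ and the other $G_p$ in the decomposition for $\mathcal P$.

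A copy of $H$ is *good* if it contains no endpoint of a selected edge, its red edges cross at most $D$ walls, and its blue edges cross at most $D$ walls, each in their own decomposition. At most $0.4n+4r\le n/2$ copies are not good.

*There are few sequences of cells.* Let $\lambda_p(i)$ be the cell containing the first vertex of the $i$-th copy of $G_p$ in the order $\pi_p$. Choose it arbitrarily if that vertex is an endpoint of a selected edge.

Consecutive first vertices are joined by edge-disjoint paths, which cross at most $20N$ walls altogether. So $\lambda_p$ is determined by three pieces of data:

- the adjacency structure of the cells;
- a word of length at most $21N$ over four directions and a separator;
- $O(r)$ explicitly given values, where a path contains an endpoint of a selected edge.

For large $n$, therefore, $\lambda_p$ belongs to a family of at most $C^n$ sequences. This family depends on neither the orders nor the drawing, and $C$ depends only on $h$.

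*The types are spread out.* The *type* of a copy is the vector of its 17 cells. Let $\mu_p$ be the distribution of the values of $\lambda_p$, and let $\mu=\prod_p\mu_p$. Choose the orders independently and uniformly at random.

A random permutation is a sequence of independent uniform positions, conditioned on an event of probability $n!/n^n\ge e^{-n}$. Hence, for fixed $\lambda_0,\dots,\lambda_{16}$ and a fixed set $E$ of types with $\mu(E)\le\delta$, the probability that at least $n/2$ copies have their type in $E$ is at most
$$2^ne^{17n}\delta^{n/2}.$$
There are at most $C^{17n}$ choices of sequences, and the number of sets $E$ is bounded independently of $n$. For small $\delta=\delta(h)$ and large $n$, the union bound gives orders such that, in every embedding, the set $E$ of types of good copies has $\mu(E)>\delta$.

*Extracting the array.* Pick $t'$ cells independently from each $\mu_p$. As in Erdős's theorem on complete multipartite hypergraphs [10], Jensen's inequality applied to one coordinate at a time shows that all $(t')^{17}$ resulting types lie in $E$ with probability at least $\delta^{(t')^{17}}$.

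Each cell has $\mu_p$-measure at most $2\varepsilon h$. So the probability that two picked cells of the same decomposition are within distance $2D$ is at most $(17t')^2\,4^{2D+1}\,2\varepsilon h$. For small $\varepsilon$, we obtain good copies $H(j)$, $j\in[t']^{17}$, such that the first vertex of $G_p$ lies in the $j_p$-th cell picked for $p$, and picked cells of the same decomposition are at distance more than $2D$.

In a good copy, each $G_p$ stays within distance $D$ of its first cell. Color $j$ by recording, for every $p$ and every $v\in G_p$, a word of at most $D$ directions leading from that cell to the cell of $v(j)$. The number of colors depends only on $h$, so for large $t'$ there is a monochromatic product $[t]^{17}$.

On this product, the cell of $v(j)$ for $v\in G_p$ depends only on $j_p$. Each convex hull in the definition of an array thus lies in a single open cell, which no object with the same color and another label visits. Edges with the same color and different labels are independent, and hence disjoint. ∎

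**Proof of Lemma 4.** (a) By indiscernibility, the $x$-coordinate of $v[k,i]$ is monotone in each index, and the outcome of comparing $v[k,i]$ with $v[k',i']$ is the same for all $k<k'$ and $i>i'$, and likewise for all $k<k'$ and $i<i'$. So these points are ordered lexicographically by $x$-coordinate, with one index dominant. Assume it is $k$; the other case is symmetric.

The sets $\{v[k,i]\}_i$ then lie in disjoint vertical slabs, ordered by $k$. The disjoint convex sets $C_i=\operatorname{conv}\{v[k,i]\}_k$ span all slabs with rational $k$. They are therefore stacked vertically, monotonically in $i$ by indiscernibility. Each post runs inside its slab from $C_{-\infty}$ to $C_\infty$. This proves (a) and shows that $v[k,i]$ has column $k$ and row $i$.

(b) The segment from $v(j)$ to $v[j_0,j_p]$ lies in a red object with label $j_0$ and in a blue object with label $(p,j_p)$. It crosses no post or bar with another index, so $v(j)$ has column $j_0$ and row $j_p$.

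Suppose $w(j)$ lies in the board for one ordinary $j$. The points defining the grid have entry $-\infty$ outside coordinates $0$ and $p$. By indiscernibility, every ordinary $w(j)$ then lies in every grid quadrilateral with $k_1<j_0<k_2$ and $i_1<j_p<i_2$.

(c) The four points span a quadrilateral whose sides keep their rows or columns, so it surrounds the given point.

(d) Let $w$ lie in another strand. If a bar of $w$ met the board of $v$, then by indiscernibility it would meet every grid quadrilateral of $v$. It would then cross a bar of $v$, which has a different label. So the bars of each vertex miss the board of the other.

A side of the board of $v$ lying on a post thus has both ends outside the board of $w$, and it meets no bar of $w$. To meet the board of $w$, it would have to cross both $\tau_w(9)$ and $\tau_w(-9)$, one of which has a different label. So the boundary of each board misses the other board. ∎

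**Proof of Lemma 5.** Let $z$ be the head, in strand $p$. We use induction along the strand. The next vertex $w$ of the spider has a red edge $xw$ and a blue edge $yw$, where $x$ and $y$ are tied to $z$.

Suppose $w$ is not tied to $z$. By symmetry, the red edge leaves up and the blue edge leaves to the right. In particular $x\neq y$. Let $x,y,w$ now denote the points of the copy with $(j_0,j_p)=(1,0)$, and let $\tilde x,\tilde y,\tilde w$ be those of the copy with $(j_0,j_p)=(0,1)$. Then $xw$ crosses $\tilde y\tilde w$ inside the board.

By Lemma 4(c), the segment $xy$ lies in the convex hull of the four copies of $z$ with indices $(1\pm\theta,\pm\theta)$. By indiscernibility, these four points lie on the same side of any line through two vertices of the second copy. So the lines $\tilde x\tilde w$ and $\tilde y\tilde w$ miss the segment $xy$. Symmetrically, the lines $xw$ and $yw$ miss the segment $\tilde x\tilde y$.

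The segments $xy$ and $\tilde x\tilde y$ lie in different columns. The two red edges are disjoint, and so are the two blue edges. The boundaries of the triangles $xyw$ and $\tilde x\tilde y\tilde w$ cross an even number of times, so $yw$ must cross $\tilde x\tilde w$.

Now the line $xw$ separates $\tilde w$ from $\tilde y$, and hence from $\tilde x$. The line $\tilde x\tilde w$ separates $w$ from $y$, and hence from $x$. This contradicts Property 2 for the two red edges.

Thus the spider in $H(0)$ lies in the convex board of $z$. Its outside children belong to other strands, so they lie outside this board. If no leg were uniform, each leg would be joined inside the board to the center, to the top side, and to the bottom side. This would be a planar drawing of a graph with a $K_{3,3}$ minor. ∎

**Proof of Lemma 6.** (a) Orient each bar by increasing column. Whether it crosses $\gamma(k)$ from left to right is independent of $k$. If two bars passed by $\gamma$ had opposite orientations, the line of $\gamma(0)$ would separate their crossings with $\gamma(1)$, and the line of $\gamma(1)$ would separate their crossings with $\gamma(0)$. This contradicts Property 2.

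(b) The segments $\gamma(k_1)$ and $\gamma(k_2)$ cut the convex part of the board between $\sigma(-3)$ and $\sigma(3)$ along their columns, and the point lies between the two cuts.

(c) By (a), the portion of each of $\gamma(k_1),\gamma(k_2)$ between the two bars lies on one side of the line of the other. Since the bars are disjoint, the quadrilateral is convex.

The segment $\gamma'(k)$ enters it through $\sigma$ and cannot cross its red sides, so it can leave only through $\sigma'$. If it does so for one triple $k_1<k<k_2$, it does so for all of them by indiscernibility. The crossing then has column $k$. ∎

**Proof of Lemma 7.** The tracks of all the pins pass the bar $\sigma_0$ of index $0$ of the master head in the same direction. Consider the finitely many bars $\sigma_y(\pm3)$, where $y$ is a pin. Choose a pin whose track $e$ passes as many of them as possible after $\sigma_0$.

Suppose $e$ does not pass one of them after $\sigma_0$, say a bar $\sigma$ of the pin $y$. Let $\gamma$ be the track of $y$, and let $\sigma'$ be any of these bars that $e$ does pass after $\sigma_0$.

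If $\gamma$ does not pass $\sigma'$ after $\sigma_0$, then by Lemma 6(c) it remains in the channels of $e$ from $\sigma_0$ to $\sigma'$. For $k_1<k<k_2$, the crossings of $\gamma(k_1)$ and $\gamma(k_2)$ with $\sigma$ then lie in a common convex channel, on opposite sides of $e(k)$. So $e(k)$ crosses $\sigma$ between them. This means that $e$ passes $\sigma$ after $\sigma_0$, a contradiction.

Hence $\gamma$ passes every such $\sigma'$, and it also passes $\sigma$. This contradicts the choice of $e$. ∎

**Proof of Lemma 8.** The predecessor of the first probe is tied to $z_p$ by Lemma 5. Assume that $y$ is tied to $z_p$. We prove the remaining assertions and show that the pin $y'$ following $w$, if there is one, is tied to $z_p$. By Lemma 7, we can apply Lemma 6(b) with the track $e$ to both $y$ and $y'$.

Suppose first that $w$ is tied to $z_p$. In $H(0)$, both $w$ and $y'$ lie between $e(-1)$ and $e(1)$. The edge $wy'$ crosses neither segment, so it stays in the board of $z_p$, and $y'$ is tied to $z_p$.

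Now suppose that $w$ is not tied to $z_p$. By symmetry, $yw$ leaves the board of $z_p$ to the right. Let $\gamma$ be a track passing this board. If $|j_p|\le2$ and $k>j_0$, the copy of $yw$ in $H(j)$ crosses $\gamma(k)$ towards its positive side, so $w(j)$ lies on that side. Lemma 4(c) gives:

> $(*)$ A point of the board of $w$ with column $k'$ and row in $[-1,1]$ lies on the positive side of $\gamma(k)$ for all $k>k'$.

This proves (b).

Let $g$ be the track of $w$, and let $z$ be the head of the spider containing the parent of $w$. For $k'<k$, the segment $g(k')$ crosses $\sigma_z(0)$ on the negative side of $e(k)$. By $(*)$, it crosses $\sigma_w(0)$ on the positive side. So the line of $g(k')$ misses $e(k)$, by Property 2. Looking at $\sigma_z(0)$, we obtain:

> $(**)$ For $k'<k$, the whole segment $e(k)$ lies on the positive side of $g(k')$.

The points $y(0)$ and $y'(0)$ lie on the negative side of $e(1)$, so by $(*)$ neither vertex is tied to $w$. They also lie in $\operatorname{conv}(e(-\frac12)\cup e(\frac12))$. By $(**)$, they are on the positive side of $g(-1)$, as is $w(0)$. Hence neither $wy$ nor $wy'$ crosses $g(-1)$, and both leave the board of $w$ to the right. This proves (a).

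It remains to show that $y'$ is tied to $z_p$. Let $f^{\pm}$ be the copies of $wy$ with $(j_0,j_p)=(-1,\pm1)$, and let $f'$ be the copy of $wy'$ with $(j_0,j_p)=(-1,0)$. All three cross $g(0)$ in the board of $w$ towards its positive side, with $f'$ in the middle. The edges $f^\pm$ also cross $e(1)$ in the board of $z_p$.

By $(*)$ and $(**)$, the segments $f^-,g(0),f^+,e(1)$ bound a convex quadrilateral on the positive sides of $g(0)$ and $e(1)$. The edge $f'$ enters it through $g(0)$, cannot cross $f^\pm$, and ends on the negative side of $e(1)$. So $f'$ crosses $e(1)$ inside the board of $z_p$, between rows $-1$ and $1$.

Since $f'$ cannot cross $\sigma_{z_p}(\pm2)$, it could then leave this board only by crossing $e(-2)$ towards its negative side. But its endpoint lies on the positive side of $e(-2)$. Thus the endpoint lies in the board, and $y'$ is tied to $z_p$. ∎

## 6 An Algorithm for a Tree of Depth 3 and a Path

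In this section, $\mathcal T$ is any $n$-vertex tree of depth at most 3 with root $r$, and $\mathcal P$ is any path on its vertices, oriented arbitrarily.

The children of $r$ are the *anchors*, and the subtree rooted at an anchor is its *branch*. The subtree rooted at a child $b$ of an anchor $a$ is a *star*. We count $ab$ among the edges of this star, so all its edges contain $b$.

The *tail* of $a$ is the maximal, possibly empty, subpath of $\mathcal P$ that immediately follows $a$ and lies in the branch of $a$. Contracting every tail into its anchor gives a path $\mathcal P^*=v_1,\dots,v_m$. If $v_\alpha$ is an anchor, then $v_{\alpha+1}$ is not in its branch.

We first draw $\mathcal P^*$ with each branch flattened onto a ray, and then unfold the branches.

**The flat drawing:** Let $R=(2m+1)^2$. For each anchor $v_\alpha$, define the line
$$\ell_\alpha:\quad y=-\alpha+\frac{x}{R^{2\alpha+1}},$$
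and let $\rho_\alpha$ be the ray of $\ell_\alpha$ with $x\ge -R^{2\alpha}$. Place the vertices as follows.

1. If $v_t$ is in the branch of $v_\alpha$ and $t\le\alpha$, put it on $\ell_\alpha$ at $x=-R^{2t}$. It is a *left* vertex.
2. If $v_t$ is in the branch of $v_\alpha$ and $t>\alpha$, put it on $\ell_\alpha$ at $y=t$. It is a *right* vertex.
3. If $v_t=r$, put it at $(0,t)$. It is also a right vertex.

Each anchor is the endpoint of its ray, and the other vertices of its branch in $\mathcal P^*$ lie in the interior of the ray. Left vertices satisfy $-m-1<y<0$. In rule 2 we have $\alpha\le t-2$, so every right vertex $v_t$ satisfies $0\le x\le 2mR^{2t-3}$.

**Lemma 9.** *(a) The drawing of $\mathcal P^*$ is planar.*

*(b) The rays are pairwise disjoint, and the segment $rv_\alpha$ meets no ray other than $\rho_\alpha$.*

*(c) For each anchor $v_\alpha$, the root and the vertex $v_{\alpha+1}$, if it exists, lie strictly above $\ell_\alpha$.*

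**Proof.** (a) The convex set $B_t=\{|x|\le R^{2t},\ y\le t\}$ contains $v_1,\dots,v_t$ but not $v_{t+1}$. We claim that the edge $v_tv_{t+1}$ misses $B_{t-1}$. If both ends are left, then $x\le -R^{2t}$ along the edge. If both are right, then $y\ge t$ along it.

Otherwise, the left end has $x\le-R^{2t}$ and $y>-m-1$, while the right end has $0\le x\le2mR^{2t-1}$ and $t\le y\le m$. The slope is positive and less than $(2m+1)R^{-2t}$. A point of the edge with $x\ge-R^{2t-2}$ is within horizontal distance $(2m+1)R^{2t-1}$ of the right end. Its height therefore exceeds
$$t-\frac{(2m+1)^2}{R}=t-1,$$
which proves the claim.

Thus independent edges are disjoint. Consecutive edges do not overlap, since neither contains the other end of the other edge.

(b) The anchor $v_\alpha$ has height $-\alpha-1/R$. At its $x$-coordinate, a line $\ell_\beta$ has height less than $-\alpha-1$ if $\beta>\alpha$, and less than $-R$ if $\beta<\alpha$. So $v_\alpha$ is strictly above every other line.

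If $\alpha<\beta$, then $\rho_\alpha$ starts above $\ell_\beta$ and has larger slope, so it stays above $\ell_\beta$. Finally, $r$ is above all the lines, so $rv_\alpha$ is above every $\ell_\beta$ with $\beta\ne\alpha$.

(c) We have just seen this for $r$. If $v_{\alpha+1}$ is left, then $\ell_\alpha$ has height $-\alpha-R<-m-1$ at its $x$-coordinate. If it is right and differs from $r$, then it lies on a ray $\rho_\beta$ with $\beta<\alpha$, which is above $\ell_\alpha$. ∎

**Unfolding:** Fix an anchor $a=v_\alpha$ with tail $x_1,\dots,x_k$. Use the affine coordinates $(\xi,\eta)$ in which $\xi$ is the horizontal displacement from $a$ and $\eta$ is the height above $\ell_\alpha$.

Let $w$ precede $a$ in $\mathcal P$, and let $u$ follow the tail. Let $w^*$ and $u^*$ be the positions of $v_{\alpha-1}$ and $v_{\alpha+1}$ in the flat drawing. Conditions on vertices that do not exist are ignored. By Lemma 9(c), $u^*$ has $\eta>0$. Let $K$ be the closed convex cone with apex $a$ spanned by $\rho_\alpha$ and $u^*$.

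Give the non-anchor vertices of the branch distinct numbers $s(v)\in[n]$, so that each star receives an interval. For a small $\varepsilon>0$, place each such $v$ on the line $\eta=\varepsilon s(v)\xi$. A vertex of $\mathcal P^*$ keeps its $\xi$-coordinate, and $x_i$ gets $\xi=i\varepsilon$. The root and the anchors do not move.

If $k\ge1$, we distinguish three cases.

- **Case 1:** $w$ is in the branch of $a$. We choose the numbering so that $s(w)=1$.
- **Case 2:** $w^*$ is in the interior of $K$. We replace $s(v)$ by $-s(v)$ throughout the star $S$ containing $x_k$, and we place $x_k$ instead at $-\varepsilon\big((1,0)+u^*\big)$. All vertices of $S$ now have $\eta<0$.
- **Case 3:** Otherwise, we change nothing. Here $w^*\notin K$, because Lemma 9 excludes both boundary rays of $K$.

**Lemma 10.** *For all sufficiently small $\varepsilon$, independent edges are disjoint both in $\mathcal T$ and in $\mathcal P$.*

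**Proof.** As $\varepsilon\to0$, every vertex tends to its position in the flat drawing, and every tail tends to its anchor.

Consider $\mathcal T$. By Lemma 9(b), different branches are disjoint, and $ra$ misses all branches but that of $a$. Within this branch, each star lies in a thin wedge with apex $a$, except that the star $S$ of Case 2 lies in $\{\eta<0\}\cup\{a\}$.

These convex regions meet each other only in $a$. By Lemma 9(c), they also meet $ra$ only in $a$. An edge contains the point $a$ only if it is incident to $a$, and no two edges of the same star are independent. This settles $\mathcal T$.

Consider $\mathcal P$. By Lemma 9(a), two independent edges have disjoint limits unless both belong to a subpath $w,a,x_1,\dots,x_k,u$ with $k\geq1$. Magnify this subpath by $1/\varepsilon$ about $a$ and let $\varepsilon\to0$. The edge $aw$ tends to the ray from the origin in direction $w^*$. The edge $x_ku$ tends to a ray in direction $u^*$, which is a different direction. So it suffices to check disjointness in the limit.

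In Case 3, $x_i$ tends to $(i,0)$. The limit of $a,x_1,\dots,x_k,u$ is a simple curve in $K$, while the limit of $aw$ meets $K$ only in the origin.

In Case 2, the limit of $aw$ runs through the interior of $K$. The limit of $a,x_1,\dots,x_{k-1}$ lies on the boundary ray $\rho_\alpha$. The next edge goes below the $\xi$-axis to $-(1,0)-u^*$. The final ray lies on the line through $(-1,0)$ with direction $u^*$, which misses $K$. So the limit is again a simple curve.

In Case 1, the subpath $a,x_1,\dots,x_k,u$ behaves as in Case 3, and we check the edge $aw$ directly. The vertices $x_1,\dots,x_k$ lie strictly above the line $aw$, since $s(w)=1$. So does $u$ for small $\varepsilon$, since $u^*$ has $\eta>0$. Hence $aw$ misses the subpath $x_1,\dots,x_k,u$. ∎

**Theorem 2.** *A tree of depth at most 3 and a path always admit a geometric simultaneous embedding. One with integer coordinates of $O(n\log n)$ bits can be computed in polynomial time.*

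**Proof.** Existence follows from Lemma 10 and Property 1.

All coordinates are polynomials in $\varepsilon$ of degree at most 2, with rational coefficients of $O(n\log n)$ bits. Whether two segments meet depends only on the signs of orientation determinants and coordinate differences. By Cauchy's root bound, these signs are constant for $0<\varepsilon\le2^{-cn\log n}$, where $c$ is an absolute constant. So we can take $\varepsilon$ to be a power of 2 with $O(n\log n)$ bits.

To reach general position, move the $i$-th vertex by $\delta(i,i^2)$. Each orientation determinant becomes a nonzero polynomial in $\delta$, since its leading coefficient is a Vandermonde determinant. The same root bound gives a suitable $\delta$ with $O(n\log n)$ bits. Finally, we scale by the common denominator of the coordinates. ∎

## 7 Conclusions

Combining our two theorems with the embedding of two paths in [5] and the counterexample in [1] gives the following.

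**Corollary 1.** *All trees of maximum degree at most $\Delta$ can be simultaneously embedded with all paths if and only if $\Delta\le2$. All trees of depth at most $d$ can be simultaneously embedded with all paths if and only if $d\le3$.*

A counterexample extends to any larger tree, by appending the new vertices to the path. So every sufficiently deep complete binary tree also fails with some path.

Our counterexample is obtained by a probabilistic argument and is very large. Unlike the one in [1], it has edges shared by the tree and the path. A small explicit example would be of interest. Another question concerns the diameter. Theorem 2 covers all trees of diameter at most 6, and the tree of [1] has diameter 8. We do not know what happens for diameter 7.

## References

1. P. Angelini, M. Geyer, M. Kaufmann, D. Neuwirth. On a tree and a path with no geometric simultaneous embedding. *J. Graph Algorithms Appl.* 16(1):37–83, 2012. arXiv:1001.0555.
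2. A. Asinowski, M. Katchalski. Forbidden families of geometric permutations in $\mathbb R^d$. *Discrete Comput. Geom.* 34, 2005.
3. J. Barát, J. Matoušek, D. R. Wood. Bounded-degree graphs have arbitrarily large geometric thickness. *Electron. J. Combin.* 13, 2006.
4. T. Bläsius, S. G. Kobourov, I. Rutter. Simultaneous embedding of planar graphs. In *Handbook of Graph Drawing and Visualization*, 2013. arXiv:1204.5853.
5. P. Brass et al. On simultaneous planar graph embeddings. *Comput. Geom.* 36(2):117–130, 2007.
6. S. Cabello, M. van Kreveld, G. Liotta, H. Meijer, B. Speckmann, K. Verbeek. Geometric simultaneous embeddings of a graph and a matching. *J. Graph Algorithms Appl.* 15(1):79–96, 2011.
7. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
8. M. de Berg, O. Cheong, M. van Kreveld, M. Overmars. *Computational Geometry: Algorithms and Applications*, Chapter 6. Springer, 2008.
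9. D. Eppstein. Separating thickness from geometric thickness. In *Towards a Theory of Geometric Graphs*, Contemp. Math. 342, 2004.
10. P. Erdős. On extremal problems of graphs and generalized graphs. *Israel J. Math.* 2, 1964.
11. J. J. Fowler, S. G. Kobourov. Minimum level nonplanar patterns for trees. In *Graph Drawing 2007*.
12. M. Geyer, M. Kaufmann, I. Vrťo. Two trees which are self-intersecting when drawn simultaneously. *Discrete Math.* 309, 2009.
13. R. L. Graham, B. L. Rothschild, J. H. Spencer. *Ramsey Theory*. Wiley, 1990.
14. D. Haussler, E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.
15. S. Kobourov, W. Lenhart, G. Liotta, D. Perz, P. Valtr, J. Zink. Simultaneous embedding of two paths on the grid. arXiv:2603.09750, 2026.
16. P. Simon. *A Guide to NIP Theories*. Cambridge University Press, 2015.
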